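\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}{\Large\bf Krylov complexity of random Ising chains:\\
Stretched-exponential growth at any disorder strength}\\[1ex]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
We determine the growth law of the Krylov complexity of a single spin in the infinite mixed-field Ising chain with random fields and random bonds. If the bond distribution has a density bounded below near zero, we prove that the disorder-averaged complexity lies between $e^{c\sqrt t}$ and $e^{C\sqrt t}$ at long times, however strong the disorder. This covers Imbrie's model of many-body localization with uniformly distributed couplings. It also covers the chain for which a bounded complexity was inferred numerically, once an arbitrarily small fraction of its bonds is randomly weakened. For sufficiently broad bond distributions the same law holds in almost every sample. In all these chains, almost surely, the Krylov wavefunction is not exponentially localized uniformly in time. The proof makes no assumption on the Lanczos coefficients. It rests on a lower bound $e^{-C\omega\ln\omega}$ for the spectral weight of a single sample in every narrow window at high frequency $\omega$.
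}

\tableofcontents

\section{Introduction}

The Lanczos algorithm turns the Heisenberg evolution of an operator into the motion of a particle on a half-line. The mean position of this particle is the Krylov complexity $C_K(t)$ of Parker \emph{et al.}~\cite{Parker}, now a widely used measure of operator growth~\cite{Review}. For a chaotic spin chain, Ref.~\cite{Parker} conjectured that the Lanczos coefficients grow as $b_n\sim n/\ln n$. Treating $b_n$ as a smooth function of $n$ then leads to the prediction $\ln C_K(t)\sim\sqrt t$.

Ballar Trigueros and Lin~\cite{BL} asked what becomes of this picture under many-body localization (MBL). In an Ising chain with strong random fields they observed the same overall growth of $b_n$, with an even-odd staggering and noise on top of it. From finite chains and from an extrapolation of $b_n$, they concluded that the disorder-averaged complexity is bounded in time and that the particle is exponentially localized. Localization on the Krylov chain has since been studied in integrable systems~\cite{Rab}, across ergodicity-breaking transitions~\cite{MJ}, in the Anderson model~\cite{POS}, and for states of disordered spin chains~\cite{PLR}.

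The rigorous lower bounds that we know of for interacting chains concern the moments of the spectral function. Cao~\cite{Cao} showed that they grow at the maximal rate in the mixed-field Ising chain, even with disorder, under a sign condition on the couplings. Sirker~\cite{Sirker}, following Ref.~\cite{WGS}, resolved this growth by the length of the Pauli strings. Moment growth does not decide whether $C_K$ is bounded. For example, the measure with weights proportional to $1/|k|!$ at the integers $k$ has maximal moment growth, yet its complexity is periodic. Finer results on Krylov dynamics~\cite{Lunt,MVW} assume a regular spectral function, which one cannot assume for a strongly disordered sample.

In this paper we prove that $\ln\overline{C_K}(t)$ is of order $\sqrt t$ in random Ising chains with weak links, at every disorder strength. If weak links are frequent enough, the same holds without averaging. To our knowledge this is the first proof of the growth law of Ref.~\cite{Parker} in a local spin chain. It shows that the boundedness inferred in Ref.~\cite{BL} fails in the thermodynamic limit under arbitrarily dilute bond disorder. It also applies to Imbrie's chain, which is many-body localized under an assumption on level statistics~\cite{Imbrie}.

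Two limitations should be stated. The proof needs weak links, so the model of Ref.~\cite{BL} with exactly uniform bonds is not covered. Also, unless the bond distribution is broad, our lower bound on the average comes from rare samples, and for typical samples we obtain only the failure of exponential localization. We neither assume nor disprove MBL.

Section~\ref{sec:setup} recalls the relation between $C_K$ and polynomial approximation. Section~\ref{sec:main} states the results, bounds the spectral function from below, and converts that bound into one on $C_K$. Section~\ref{sec:concl} lists open questions. The appendices contain two technical lemmas and the upper bound.

\section{Setup}\label{sec:setup}

We work on the infinite chain with
\begin{equation}\label{eq:H}
H=\sum_{j\in\mathbb Z}\big(J_jZ_jZ_{j+1}+g_jX_j+h_jZ_j\big),
\end{equation}
in units where all couplings have modulus at most $1$. The local operators are completed to a Hilbert space with the inner product $(A|B)=\Tr[A^\dagger B]/\Tr[\mathbf 1]$. The dynamics is a unitary group on this space, generated by $\cL=[H,\cdot\,]$. Changing one coupling by $u$ changes $\cL$ by an operator of norm at most $2|u|$.

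The initial operator is $Z_0$. Its spectral function is the probability measure $\mu$ defined by $(Z_0|f(\cL)|Z_0)=\int f\,d\mu$. It is even because $Z_0$ is Hermitian. We denote the weight of a window by
\[
\mu(\omega;\delta)=\mu([\omega-\delta,\omega+\delta]).
\]
We use the standard locality bound in one dimension~\cite{AD,Parker,WGS}: there is a constant $C$ such that, for all couplings of modulus at most $1$,
\begin{equation}\label{eq:mom}
\|\cL^nZ_0\|\le (Cn/\ln n)^n,\qquad n\ge2 .
\end{equation}
Markov's inequality, with $n$ a small multiple of $\omega\ln\omega$, gives
\begin{equation}\label{eq:tail}
\mu([\omega,\infty))\le\omega^{-c\omega}\qquad\text{for large }\omega .
\end{equation}
In particular, polynomials are dense in $L^2(\mu)$.

The Krylov basis is $|\cO_n)=p_n(\cL)|Z_0)$, where the $p_n$ are the orthonormal polynomials of $\mu$ (see, e.g., Ref.~\cite{MY}). The wavefunction is $\varphi_n(t)=(\cO_n|e^{i\cL t}|Z_0)$. Its weight beyond site $N$ is an approximation error,
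\begin{equation}\label{eq:TN}
T_N(t)\equiv\sum_{n>N}|\varphi_n(t)|^2=\min_{\deg p\le N}\int|e^{ixt}-p(x)|^2\,d\mu(x).
\end{equation}
For every $N$, the Krylov complexity satisfies
\begin{equation}\label{eq:CK}
C_K(t)\equiv\sum_nn|\varphi_n(t)|^2=\sum_{n\ge0}T_n(t)\ge NT_N(t).
\end{equation}

\section{Operator growth in a random Ising chain}\label{sec:main}

\subsection{Model and results}

All couplings in Eq.~\eqref{eq:H} are independent, and their distributions do not depend on $j$. An overline denotes the disorder average. We assume the following, for some $0<a\le1$ and $c,x_0,\theta>0$.
\begin{itemize}
\item[(A1)] $\Prob(J_j\in E)\ge c\int_Ex^{a-1}dx$ for all Borel sets $E\subset(0,x_0)$.
\item[(A2)] $\Prob(h_j\in E)\ge c|E|$ for all Borel subsets $E$ of some closed interval $I$ of positive length. Shrinking $I$, we take $0\notin I$.
\item[(A3)] $|J_j|^{-\theta}$, $|g_j|^{-\theta}$ and $|h_j|^{-\theta}$ have finite averages.
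\end{itemize}
A nonrandom $g_j=g\ne0$ is allowed. Up to the overall sign and scale of $H$, the assumptions cover these models:
\begin{itemize}
\item Imbrie's chain~\cite{Imbrie} with $J_j,h_j$ uniform on $[-1,1]$ and $g_j$ uniform on $[-g,g]$, for any $g>0$. Here $a=1$.
\item The chain of Ref.~\cite{BL}, with constant $J,g$ and with $h_j$ uniform on $[-h,h]$ for any $h>0$, after each bond is multiplied with probability $q$ by a uniform variable $U_j\in[0,1]$. Here $a=1$, and $q>0$ is arbitrary.
\item The same chain with bonds $JU_j^{D}$, where $D\ge1$. Here $a=1/D$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume (A1)--(A3). There are constants $c,C>0$ such that the following hold.
\begin{itemize}
\item[(a)] In every sample, $C_K(t)\le e^{C\sqrt t}$ for $t\ge1$.
\item[(b)] For all large $t$, $\Prob\big(C_K(t)\ge e^{2c\sqrt t}\big)\ge e^{-t^{1/4}}$. Consequently, for all large $t$,
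\[
e^{c\sqrt t}\le\overline{C_K}(t)\le e^{C\sqrt t}.
\]
\item[(c)] If $a<1/4$, then almost surely $C_K(t)\ge e^{c\sqrt t}$ for all large $t$.
\item[(d)] For every $\gamma>2a$ there is $c_\gamma>0$ such that, almost surely, $T_N(t)\ge e^{-t^\gamma}$ for all large $t$ and all $N\le e^{c_\gamma\sqrt t}$.
\end{itemize}
\end{theorem}

For every $a\le1$, part (d) gives $\sup_tT_N(t)\ge e^{-(\ln N)^5}$ for large $N$. Thus, almost surely, the wavefunction has no exponential or stretched-exponential envelope valid at all times. The lower bounds come from the following estimate, which matches Eq.~\eqref{eq:tail} up to the constant in the exponent.

\begin{theorem}\label{thm:spec}
For every $0<s<1/(2a)$ there is $C$ such that, almost surely,
\begin{equation}\label{eq:spec}
\mu(\omega;\omega^{-s})\ge\omega^{-C\omega}\qquad\text{for all large }\omega .
\end{equation}
\end{theorem}

The plan is to cut the chain at weak links. To first order in each link, the amplitude for depositing a given energy in each piece factorizes and can be bounded from below. Subset sums of these energies reach every narrow window. The higher orders in the links need not be small. However, analyticity shows that they can cancel the first-order term too accurately only on a small set of link values.

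Throughout, $\omega$ is large and $\Lambda=\omega\ln\omega$. ``With high probability'' means with probability at least $1-\omega^{-Q}$, for any $Q$ fixed in advance. The constants $c,C$ may change from line to line. They depend on the distributions and on fixed exponents such as $Q$, $\kappa$ and $C_0$, but not on $\omega$ or $t$.

\subsection{Transmission through weak links}

The analytic input is a Cartan--Remez estimate, proved in Appendix~\ref{app:small}.

\begin{lemma}\label{lem:small}
Fix $\kappa,C_0,Q>0$. There is $C$ such that the following hold for large $\omega$.
\begin{itemize}
\item[(i)] Let $1\le n\le\omega^2$. Let $\phi$ be analytic in $|v|<\omega^\kappa$, with $|\phi|\le\omega^{C_0n}$ and $|\phi(0)|\ge\omega^{-C_0n}$. Then $|\phi|\ge\omega^{-Cn}$ on $[0,1]$ outside a set of measure $\omega^{-Q}$.
\item[(ii)] Let $m\le d\le C_0\omega$. Let $\phi$ be entire on $\mathbb C^d$, with $|\phi|\le e^{C_0\Lambda}$ when all $|z_i|\le\omega^\kappa$. Suppose that $|\partial_1\cdots\partial_m\phi|\ge e^{-C_0\Lambda}$ somewhere in $[0,1]^d$. Then $|\phi|\ge e^{-C\Lambda}$ on $[0,1]^d$ outside a set of volume $\omega^{-Q}$.
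\end{itemize}
\end{lemma}

Consider an isolated block $B$ of $n\le\omega^2$ consecutive sites, with right end $r$ and an entrance site $l\in B$. Its Liouvillian $\cL_B$ has an orthonormal basis of \emph{modes} $e=2^{n/2}|\alpha\rangle\langle\beta|$, built from eigenstates of $H_B$. Their frequencies $\nu=E_\alpha-E_\beta$ lie in $[-6n,6n]$. Put $\cX=X_l\cdots X_r$, and call $e$ \emph{admissible} if $|(e|\cX)|\ge\omega^{-n}$. The amplitude for crossing the block at frequency $w$, leaving the mode $e$ behind, is
\begin{equation}
\rho_e(w)=\big(e\,\big|\,[Z_r,(w-\cL_B)^{-1}Z_l]\big).
\end{equation}
It obeys $|\rho_e(w)|\le2/\operatorname{dist}(w,[-6n,6n])$.

\begin{lemma}\label{lem:block}
Fix $\kappa,C_0,Q,c_1>0$, and suppose that all $|g_j|,|J_j|$ inside $B$ are at least $\omega^{-C_0}$.
\begin{itemize}
\item[(i)] An admissible mode exists. If $l$ is the left end of $B$, $n\ge1/c_1$, and $\sum_{j\in B}\ln\cosh2h_j\ge2c_1n$, then there is one with $\nu\ge c_1n$.
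\item[(ii)] If $e$ is admissible, then $|\rho_e(w)|\ge\omega^{-Cn}$ for all $w\in[\omega^\kappa n,3\omega]$ outside a set of measure $\omega^{-Q}$.
\item[(iii)] If $B$ is one site with $h\in I$, and $e$ has frequency $\pm\Omega$, where $\Omega=2\sqrt{g^2+h^2}$, then $|\rho_e(w)|\ge\omega^{-C}$ for all $w\in[\omega^\kappa,3\omega]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The $4^n$ numbers $|(e|\cX)|^2$ sum to $1$, which gives the first claim. If $l$ is the left end, then $H_B-\cX H_B\cX=2\sum_jh_jZ_j$. The Golden--Thompson inequality $\Tr e^Ae^{A'}\ge\Tr e^{A+A'}$ for Hermitian $A,A'$ gives
\[
\sum_e|(e|\cX)|^2\exp\nu_e=2^{-n}\Tr\big[e^{H_B}e^{-\cX H_B\cX}\big]\ge\prod_j\cosh2h_j\ge e^{2c_1n}.
\]
The modes with $\nu<c_1n$ contribute at most $e^{c_1n}$, so the others contribute at least $1$. One of them therefore has $|(e|\cX)|^2\ge4^{-n}e^{-6n}$.

(ii) Let $d=r-l+1$. To produce $X$ or $Y$ at site $r$ from $Z_l$, a nested commutator must contain the terms $X_l,\ Z_lZ_{l+1},\ X_{l+1},\dots,X_r$ in this order. This is the growth path used by Cao~\cite{Cao}. Hence $[Z_r,\cL_B^kZ_l]=0$ for $k<2d-1$. For $k=2d-1$ it equals $2^{2d}\prod_{j=l}^rg_j\prod_{j=l}^{r-1}J_j\,\cX$, up to a phase. The Laurent series of $\rho_e$ thus begins with $w^{-2d}$, with a coefficient of modulus at least $\omega^{-Cn}$.

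The function $\phi(v)=v^{-2d}\rho_e(\omega^\kappa n/v)$ is analytic for $|v|\le\omega^\kappa/12$. It is bounded there by $1$, by the maximum principle, and $|\phi(0)|\ge\omega^{-Cn}$. Apply Lemma~\ref{lem:small}(i) with $\kappa/2$ and $Q+3$. The claim follows because, in the stated range of $w$, we have $1/(3\omega)\le v\le1$ and $|dw/dv|\le9\omega^2$.

(iii) Here $|(e|X)|=|h|/\sqrt{2(g^2+h^2)}\ge c$. Since $\cL_BZ=-2igY$, the Laurent series gives $|\rho_e(w)|=4|g|w^{-2}\big(|(e|X)|+O(1/w)\big)$.
\end{proof}

We now introduce the cuts. Let $0<\eps\le\eps_0\equiv\min(x_0,|I|)$. By (A1) and (A2), the law of $(J_{j-1},h_j,J_j)$ is a mixture that contains the uniform law on $[0,\eps]\times I\times[0,\eps]$ with weight $p_\eps=c\eps^{2a}$. We generate this triple at each nonzero even site by first tossing an independent coin. If the coin selects the uniform component, we call the site an \emph{$\eps$-probe}.

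Take probes $j_0<0<j_1<\dots<j_M$. They divide the sites $j_0<j\le j_M$ into $m=2M$ blocks $B_1,\dots,B_m$, of lengths $n_k$. The even-numbered blocks are the probes $j_1,\dots,j_M$. The odd-numbered ones are the \emph{segments} between consecutive probes of the list. The entrance of $B_1$ is $0$, and every other block is entered at its left end. We also allow the chain to be the half-line $j\ge0$. In that case there is no $j_0$, and $B_1$ starts at $0$. The sites $j>j_M$ form the \emph{lead}, and $\mu_\lead$ is the spectral measure of $Z_{j_M+1}$ in the isolated lead.

Divide $I$ into equal cells of length between $\eps/2$ and $\eps$. The \emph{free variables} are the $m$ bonds $u_k$ immediately to the right of the blocks $B_k$, the bond $J_{j_0}$ if present, and the position of $h_{j_M}$ inside its cell. They are independent and uniformly distributed. In the next statement everything else is fixed, and the frequency of the last probe is evaluated at the midpoint of its cell.

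\begin{proposition}\label{prop:trans}
Fix $\kappa,C_0>0$. Choose modes $e_k$, with frequencies $\nu_k$, that are admissible on the segments and have frequency $\pm\Omega$ on the probes. For a real $y$ put $w_k=\nu_k+\dots+\nu_m+y$. Suppose that
\begin{itemize}
\item[(T1)] $\sum_kn_k\le C_0\omega$, and all $|g_j|,|J_j|$ inside the blocks are at least $\omega^{-C_0}$;
\item[(T2)] $\eps\ge\omega^{-C_0}$ and $\delta\ge m\eps\omega^\kappa$;
\item[(T3)] $\omega^\kappa n_k+10\delta\le w_k\le2\omega$ for all $k$;
\item[(T4)] $\mu_\lead(y;\delta)\ge e^{-C_0\Lambda}$.
\end{itemize}
Then $\mu(w_1;3\delta)\ge e^{-C\Lambda}$ with high probability over the free variables.
\end{proposition}

\begin{proof}
\emph{Step 1: factorization.} Set the free bonds to zero, and give $h_{j_M}$ any value $h$ in its cell. Let $R$ be the resolvent $(\zeta-\cL)^{-1}$ at this point, and let $V_k=\partial\cL/\partial u_k$. The coefficient of $u_1\cdots u_m$ in the Neumann series of $(\zeta-\cL)^{-1}|Z_0)$ is a sum over orderings of the $V_k$. Only
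\[
RV_mR\cdots V_1R|Z_0)
\]
survives, because $V_k$ annihilates operators supported in $B_1\cup\dots\cup B_{k-1}$.

Let $r$ be the right end of $B_k$. Then $V_k$ maps an operator $O$ supported on the sites $j\le r$ to $[Z_r,O]\otimes Z_{r+1}$. The later $V$'s do not act on $B_k$. So we may take the partial inner product with $e_k$ right after $V_k$, which replaces $\cL_{B_k}$ by $\nu_k$ in all later resolvents. Doing so for every $k$ leaves
\begin{equation}\label{eq:fact}
\Pi(\zeta)\,(\zeta-\sigma-\cL_\lead)^{-1}|Z_{j_M+1}),\qquad
\Pi(\zeta)=\prod_{k=1}^m\rho_{e_k}(\zeta-w_1+w_k).
\end{equation}
Here $\sigma=\nu_1+\dots+\nu_{m-1}+\nu_m(h)$, and the last mode is taken at field $h$. A lead frequency $y'\in[y-\delta,y+\delta]$ produces a pole at
\[
x=\sigma+y'=w_1+\Delta,\qquad\Delta=y'-y+\nu_m(h)-\nu_m .
\]
Since $c\le|d\Omega/dh|\le2$ on $I$, we have $|\Delta|\le2\delta$. By (T3), the poles of $\Pi$ lie in $[-C\omega,w_1-10\delta]$.

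\emph{Step 2: choice of $h$.} By (T4), some interval $Y\subset[y-\delta,y+\delta]$ of length $\delta/\omega$ has $\mu_\lead(Y)\ge e^{-C\Lambda}$. By Lemma~\ref{lem:block},
\begin{equation}\label{eq:Pi}
|\Pi(x)|=\prod_k|\rho_{e_k}(w_k+\Delta)|\ge e^{-C\Lambda}
\end{equation}
unless $\Delta$ lies in an exceptional set. This set depends only on the segments, and its measure can be made smaller than $\eps/\omega$. Hence, for each $y'\in Y$, Eq.~\eqref{eq:Pi} holds for at least half of the values of $h$. By Fubini's theorem we can fix $h$ so that it holds for all $y'$ in a set $Y'\subset Y$ with $\mu_\lead(Y')\ge\mu_\lead(Y)/2$. Let $x_*$ be the midpoint of $\sigma+Y$.

\emph{Step 3: filtering.} Let $f(\zeta)=\exp[-A\Lambda(\zeta-x_*)^2/\delta^2]$, where $A$ is a large constant chosen at the end. The constants $C$ below do not depend on $A$. Integrate Eq.~\eqref{eq:fact} against $f(\zeta)/2\pi i$ along the boundary of the strip $|\operatorname{Im}\zeta|\le\delta$. This shows that the coefficient of $u_1\cdots u_m$ in $f(\cL)|Z_0)$, contracted with the modes, is $\psi(\cL_\lead)|Z_{j_M+1})$ for a bounded function $\psi$. For $y'\in Y'$,
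\[
\psi(y')=f(x)\Pi(x)+\frac1{2\pi i}\oint_\Gamma\frac{f(\zeta)\Pi(\zeta)}{\zeta-x}\,d\zeta ,
\]
where $\Gamma$ is the rectangle that surrounds $[-C\omega,w_1-10\delta]$ with margin $\delta$.

On $\Gamma$ we have $|f|\le e^{-A\Lambda}$, $|\zeta-x|\ge\delta$ and $|\Pi|\le(2/\delta)^m\le e^{C\Lambda}$. In the first term, $f(x)\ge e^{-A\Lambda/\omega^2}\ge1/2$. For large $A$, Eq.~\eqref{eq:Pi} therefore gives $|\psi|\ge e^{-C\Lambda}$ on $Y'$. So the coefficient of $u_1\cdots u_m$ in $f(\cL)|Z_0)$ has norm at least $e^{-C\Lambda}$. Let $|O)$ be the unit vector in its direction.

\emph{Step 4: all orders.} Rescale the $d\le m+2$ free variables to $z\in[0,1]^d$, with $u_k=\eps z_k$, and put $\phi(z)=(O|f(\cL(z))|Z_0)$. Since $\eps^m\ge e^{-C\Lambda}$, Step 3 shows that $|\partial_1\cdots\partial_m\phi|\ge e^{-C\Lambda}$ at a point of the cube.

The operator $f(\cL)$ is the average of $e^{is(\cL-x_*)}$ over a centered Gaussian variable $s$ of variance $2A\Lambda/\delta^2$. This formula extends $\phi$ to an entire function. When all $|z_i|\le\omega^{\kappa/2}$, (T2) bounds the anti-Hermitian part of $\cL(z)$ by $\eta=4\delta\omega^{-\kappa/2}$. Then $\|e^{is\cL(z)}\|\le e^{\eta|s|}$, and for large $\omega$
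\[
|\phi(z)|\le2\exp(A\Lambda\eta^2/\delta^2)\le e^\Lambda .
\]
Lemma~\ref{lem:small}(ii) now gives $|\phi(z)|\ge e^{-C\Lambda}$ with high probability. For real $z$,
\[
|\phi(z)|^2\le\int f^2d\mu\le\mu(x_*;\delta)+e^{-2A\Lambda}.
\]
Choose $A\ge C+1$ and recall that $|x_*-w_1|\le2\delta$.
\end{proof}

\subsection{Spectral function}

Proposition~\ref{prop:trans} needs some spectral weight in the lead. A crude bound, proved in Appendix~\ref{app:seed} for couplings of arbitrary sign, is enough to start.

\begin{lemma}\label{lem:seed}
For large $k$, with probability at least $1-e^{-k}$, the spectral measure of the end spin of a half-line obeys $\mu([k^{1/8},k^2])\ge k^{-28k}$.
\end{lemma}

We apply Proposition~\ref{prop:trans} twice. The first application moves this weight close to any prescribed frequency.

\begin{proposition}\label{prop:coarse}
Fix $0<\beta<1$. For the end spin of a half-line, $\mu(\omega;\omega^\beta)\ge e^{-C\Lambda}$ with high probability.
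\end{proposition}

\begin{proof}
Take $\kappa=\beta/65$, $\eps=\eps_0$, $\delta=\omega^{3\kappa}$, $k=\lceil\omega^{32\kappa}\rceil$ and $c_1=\frac14\overline{\ln\cosh2h_j}$. By Hoeffding's inequality, (A3) and a union bound, the following hold in $[0,\omega^2]$ with high probability, for a suitable $C_0$.
\begin{itemize}
\item Every interval of $n\ge\omega^\kappa$ sites contains a probe and has $\sum\ln\cosh2h_j\ge2c_1n$.
\item All $|g_j|,|J_j|$ are at least $\omega^{-C_0}$.
\item The conclusion of Lemma~\ref{lem:seed} holds for the half-line starting at each site.
\end{itemize}

Build the segments from left to right, starting with $r_1=\omega$. As long as $r_i\ge\omega^{3\kappa}$, end the $i$th segment at the first probe that gives it a length $n\ge r_i\omega^{-\kappa}/4$. Then $n\le r_i\omega^{-\kappa}/2$. By Lemma~\ref{lem:block}(i), choose an admissible mode with $c_1n\le\nu\le6n$, and put $r_{i+1}=r_i-\nu$. Since
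\[
r_i/2\le r_{i+1}\le(1-c_1\omega^{-\kappa}/4)\,r_i ,
\]
the construction stops after $M=O(\omega^\kappa\ln\omega)$ steps, with $0<r_{M+1}<\omega^{3\kappa}$. It uses at most $\omega/c_1+M$ sites. This gives (T1) and (T2). Give each selected probe the frequency $+\Omega$.

Lemma~\ref{lem:seed} supplies $y\in[\omega^{4\kappa},2\omega^{64\kappa}]$ with $\mu_\lead(y;\delta)\ge k^{-28k-2}\ge e^{-\Lambda}$, which is (T4). The value of $w$ at a probe is at least $y$. At the $i$th segment it is at least $r_i-r_{M+1}+y\ge\omega^\kappa n+y/2$. Its largest value is $w_1=\omega+O(\omega^{64\kappa})$. This gives (T3).

The selection of the probes depends only on the coins and on couplings inside the segments. The conditions (T1)--(T4) do not involve the free variables either. Conditionally on the selection and on all fixed data, the free variables are therefore still uniform, and Proposition~\ref{prop:trans} applies. Its window lies within $\omega^\beta$ of $\omega$.
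\end{proof}

The second application tunes the frequency finely. We use Lueker's theorem~\cite{Lueker}, in the form of Theorem~1 of Ref.~\cite{daCunha}: there is a universal $C$ such that, for $0<\eta<1/3$ and $n\ge C\ln(1/\eta)$ independent uniform variables on $[-1,1]$, with probability at least $1-\eta$ every point of $[-1,1]$ lies within $\eta$ of a subset sum.

\begin{proposition}\label{prop:fine}
Fix $0<\kappa<1/4$ and $C_0$. Let $j_0<0<j_1<\dots<j_M$ be $\eps$-probes within distance $\omega^{1-2\kappa}$ of the origin, where
\[
M\ge\omega^{2\kappa},\qquad\eps\ge\omega^{-C_0},\qquad\delta\equiv M\eps\omega^{2\kappa}\le1 .
\]
Fix the couplings inside the segments, with all $|g_j|,|J_j|\ge\omega^{-C_0}$. Let the lead and the transverse fields of the probes have their original distribution. Then $\mu(\omega;\delta)\ge e^{-C\Lambda}$ with high probability.
\end{proposition}

\begin{proof}
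Choose an admissible mode on each segment. Pair up the first $M-1$ probes. Give the frequency $+\Omega$ to the last probe and to any unpaired one. With opposite signs, a pair can contribute either $-D/2$ or $-D/2+D$, where $D=2(\Omega-\Omega')$. Let $\sigma$ be the total frequency of all blocks when every pair takes the first option. Then $\sigma=O(\omega^{1-2\kappa})$, and we are free to add to it any subset sum of the $D$'s.

The variable $\Omega$ has a bounded density. Hence $D$ has a continuous density that is positive at $0$, and its law contains a uniform component on some $[-d_0,d_0]$. A second round of coins selects, with high probability, at least $cM$ pairs whose $D$'s are independent and uniform on this interval. Split them into $\lceil\omega^\kappa/d_0\rceil$ groups, each of size at least $c\omega^\kappa$. Apply Lueker's theorem to each group, with $\eta$ a large negative power of $\omega$. With high probability, the subset sums then come within $\delta/4$ of every point of $[-\omega^\kappa,\omega^\kappa]$.

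The lead is independent of $\sigma$. Apply Proposition~\ref{prop:coarse} to it at the frequency $\omega-\sigma$, with $\beta=\kappa/2$, and divide the resulting window into polynomially many pieces. With high probability there is a $y$ with
\[
|y-(\omega-\sigma)|\le\omega^\kappa,\qquad\mu_\lead(y;\delta/4)\ge e^{-C\Lambda}.
\]
Choose the subset so that $|w_1-\omega|\le\delta/4$. None of these choices involves the free variables.

We check the hypotheses of Proposition~\ref{prop:trans}, with $\delta/4$ in place of $\delta$ and a larger $C_0$. By (A3), (T1) holds with high probability. (T2) holds because $m\eps\omega^\kappa=2\delta\omega^{-\kappa}$. (T3) holds because $w_k=\omega+O(\omega^{1-2\kappa})$, while $\omega^\kappa n_k=O(\omega^{1-\kappa})$. (T4) was just shown. Hence $\mu(\omega;\delta)\ge\mu(w_1;3\delta/4)\ge e^{-C\Lambda}$ with high probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
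We prove a conditional version, which is needed later.
\begin{quote}
$(\ast)$ Fix $0<s<1/(2a)$ and $C_0$, and let $\omega_1$ be large. Fix the couplings with $|j|\le\omega_1^{1/2}$, subject to $|g_j|,|J_j|\ge\omega_1^{-C_0}$. Then, with probability at least $1-1/\omega_1$, the bound \eqref{eq:spec} holds for all $\omega\ge\omega_1$, with $C$ independent of $\omega_1$.
\end{quote}
Choose $\kappa>0$ with $2a(s+5\kappa)<1-5\kappa$. For a given $\omega\ge\omega_1$, take $\eps=\omega^{-s-5\kappa}$ and $M=\lceil\omega^{2\kappa}\rceil$. Toss the coins only at sites whose triples lie outside the fixed region. On each side of the origin, the expected number of probes within distance $\omega^{1-2\kappa}$ is at least $cp_\eps\omega^{1-2\kappa}\ge c\omega^{3\kappa}$. With high probability there are at least $M$ on each side, and, by (A3), all $|g_j|,|J_j|$ in this range exceed $\omega^{-C}$.

Apply Proposition~\ref{prop:fine} to the nearest probe on the left and the first $M$ on the right. It gives $\mu(\omega;2\omega^{-s-\kappa})\ge e^{-C\Lambda}$ with high probability. A union bound with $Q=s+3$, over a grid of frequencies with local spacing $\omega^{-s}/4$, proves $(\ast)$.

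For large $C_0$, (A3) shows that the condition in $(\ast)$ holds with probability tending to $1$ as $\omega_1\to\infty$. The theorem follows.
\end{proof}

\subsection{Krylov complexity and wavefunction profile}

The idea that a well-spread spectral measure forces a wavefunction to spread goes back to Guarneri~\cite{Guarneri}. The version we need says that a polynomial of degree $N$, bounded in $L^2(\mu)$, cannot follow $\cos xt$ once $t\gg\ln^2N$.

\begin{proposition}\label{prop:crit}
For every $C_1\ge1$ there is $c>0$ such that the following holds for large $t$. Let $N=\lfloor e^{c\sqrt t}\rfloor$ and $2\le\omega_0\le\sqrt N$. If $\mu(\omega;1/t)\ge\omega^{-C_1\omega}$ for all $\omega\in[\omega_0,N]$, then
\[
T_N(t)\ge\tfrac1{16}(2\omega_0)^{-2C_1\omega_0}.
\]
\end{proposition}

\begin{proof}
Suppose not. Let $p$ be the projection of $\cos xt$ onto the polynomials of degree at most $N$. It is real, with $\int p^2d\mu\le1$ and $\int(p-\cos xt)^2d\mu\le T_N(t)$. Put $\lambda=C_1\ln N$. We use two facts about windows of half-width $1/t$.

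First, since $\mu$ is even, every window centered in $\pm[\omega_0,N]$ contains a point with $|p(x)|\le e^{\lambda|x|}$. We call such points \emph{nodes}.

Second, every window centered in $[\omega_0,2\omega_0]$ contains a point with $|p(x)-\cos xt|<1/4$. In the window centered at $j\pi/t$, this point has $(-1)^jp(x)>1/4$. Let $\bar x$ be one of these points. Then $|p(\bar x)|>1/4$, and $p$ has at least $k'=\lceil t\omega_0/4\rceil$ zeros within distance $2\omega_0$ of $\bar x$.

\emph{Interpolation.} An interval of length $D$ in $\pm[\omega_0,N]$ contains $k$ nodes $x_i$ spaced by at least $D/2k$, for any $k\le Dt/4$. To find them, use the windows at the midpoints of $k$ equal subintervals. If $x$ is within $D'\ge D$ of all of them, the moduli of the Lagrange basis polynomials at $x$ sum to at most
\[
\sum_{i=1}^k\frac{(2kD'/D)^{k-1}}{(i-1)!\,(k-i)!}\le(4eD'/D)^k .
\]
So, for any smooth real function $F$,
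\begin{equation}\label{eq:lag}
|F(x)|\le(4eD'/D)^k\max_i|F(x_i)|+\frac{D'^k}{k!}\sup|F^{(k)}| .
\end{equation}

\emph{A multiplier.} Put $K=10N$, $R=K/\lambda$ and $\xi=x-\bar x$. For large $t$ we have $10\omega_0\le R\le N-3\omega_0$. Using a product of the kind introduced by Ingham~\cite{Ingham}, define
\[
F(x)=p(x)G(\xi),\qquad G(\xi)=\prod_{j=1}^K\frac{\sin(e^2\lambda\xi/j)}{e^2\lambda\xi/j}.
\]
The function $F$ is entire, of exponential type at most $\tau=e^2\lambda\sum_{j\le K}1/j=O(\ln^2N)$. We choose $c$ so small that $\tau\le t/400$. Bounding each factor by $\min\{1,j/(e^2\lambda|\xi|)\}$ gives
\[
|G(\xi)|\le e^{2-2\lambda|\xi|}\quad(|\xi|\le R),\qquad
|G(\xi)|\le\big(R/(e^2|\xi|)\big)^K\quad(|\xi|\ge R).
\]
At nodes with $|\xi|\le R$ we thus have $|F|\le e^{3\lambda\omega_0+2}\le e^{\tau\omega_0}$.

For $|\xi|\ge R$, apply Eq.~\eqref{eq:lag} to $p$, with $N+1$ nodes in $R/2\le\xi\le R$ and $D'=2|\xi|$. This gives $|p(x)|\le(16e|\xi|/R)^{N+1}e^{K+3\lambda\omega_0}$. As $K=10N$, it follows that $|F|\le e^{\tau\omega_0}$ throughout $|\xi|\ge R$. In particular, $S=\sup_{\mathbb R}|F|$ is finite. Bernstein's inequality for entire functions of exponential type then gives $\sup|F^{(k)}|\le\tau^kS$.

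\emph{Contradiction.} If $S>e^{\tau\omega_0}$, it is attained at a point with $|\xi|\le R$. The set $\{|x|\ge\omega_0,\ |\xi|\le R\}$ contains an interval of length $\omega_0$ that lies within $2\omega_0$ of this point. Equation~\eqref{eq:lag} with $k=\lceil4e\tau\omega_0\rceil$ gives $S\le(8e)^ke^{\tau\omega_0}+S/2$. In either case,
\[
S\le e^{40\tau\omega_0}\le e^{t\omega_0/10}.
\]
Finally, interpolate $F$ at $k'$ of the zeros of $p$ near $\bar x$. Only the remainder term is present, so
\[
\tfrac14<|F(\bar x)|\le S\,(2e\tau\omega_0/k')^{k'}\le Se^{-2k'}\le e^{-2t\omega_0/5}.
\]
This is false for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is proved in Appendix~\ref{app:upper}.

(b) Let $\eps=t^{-2}$ and $M=\lceil t^{1/8}\rceil$. Let $\mathcal E$ be the event that the sites $-2,2,4,\dots,2M$ are $\eps$-probes. Then $\Prob(\mathcal E)=p_\eps^{M+1}\ge\exp(-Ct^{1/8}\ln t)$. Given $\mathcal E$, with probability $1-o(1)$, all $|g_j|,|J_j|$ with $|j|\le t^{3/2}$ exceed $t^{-C}$.

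For $t^{1/4}\le\omega\le2t^3$, Proposition~\ref{prop:fine} applies to these probes with $\kappa=1/60$, and its window has $\delta\le t^{-3/2}$. Take a union bound over a grid of spacing $1/t$, with $Q=20$. For $\omega\ge t^3$, use $(\ast)$ with $s=1/3$ and $\omega_1=t^3$. Together, given $\mathcal E$ and with probability at least $1/2$,
\[
\mu(\omega;1/t)\ge\omega^{-C_1\omega}\qquad\text{for all }\omega\ge t^{1/4},
\]
where $C_1$ does not depend on $t$. Proposition~\ref{prop:crit} with $\omega_0=t^{1/4}$ and Eq.~\eqref{eq:CK} then give $C_K(t)\ge\exp(c\sqrt t-Ct^{1/4}\ln t)$. After decreasing $c$, this proves (b).

(d) Choose $s$ with $2a<1/s<\gamma$, and put $\omega_0=t^{1/s}$. By Theorem~\ref{thm:spec}, the hypothesis of Proposition~\ref{prop:crit} holds almost surely for all large $t$. Hence $T_N(t)\ge\exp(-Ct^{1/s}\ln t)\ge e^{-t^\gamma}$ for $N=\lfloor e^{c_\gamma\sqrt t}\rfloor$, and so for all smaller $N$.

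(c) If $a<1/4$, take $\gamma<1/2$ in (d) and use Eq.~\eqref{eq:CK}.
\end{proof}

\section{Conclusion}\label{sec:concl}

In random Ising chains with weak links, the averaged Krylov complexity grows as $e^{\Theta(\sqrt t)}$. This is the law expected of a chaotic chain, and it holds at every disorder strength. When $a<1/4$ it holds in almost every sample. The form of this law therefore cannot separate an MBL regime from an ergodic one in these models.

The result is compatible with much of what Ref.~\cite{BL} observed. The weight that we show to reach the Krylov order $e^{c\sqrt t}$ tends to zero, so most of the wavefunction may stay near the first site and the return probability may remain finite. The proof also uses parts of the chain whose length grows as a stretched exponential in $t$. A calculation at fixed size or fixed Krylov cutoff cannot reach this regime.

Several questions remain open. The most direct one is the chain with exactly uniform bonds, where no random coupling can cut the system. Another is the complexity of a typical sample for $1/4\le a\le1$; the threshold $1/4$ comes from the cost of finding two adjacent weak bonds and may be an artifact of the method. It would also be interesting to know whether $t^{-1/2}\ln C_K(t)$ converges, and whether its limit is sensitive to localization.

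\appendix

\section{Small values of analytic functions}\label{app:small}

We prove Lemma~\ref{lem:small}. The methods are classical. The reduction to line segments in (ii) follows Brudnyi and Ganzburg~\cite{BG}.

(i) Put $\varrho=\omega^\kappa$, and normalize so that $|\phi|\le1$ and $|\phi(0)|\ge\omega^{-2C_0n}$. Let $v_1,\dots,v_D$ be the zeros of $\phi$ in $|v|\le2$, and let
\[
b(v)=\prod_{i=1}^D\frac{\varrho(v-v_i)}{\varrho^2-\bar v_iv}.
\]
By the maximum principle, $|\phi/b|\le1$. At $v=0$ this gives $|\phi(0)|\le(2/\varrho)^D$, so $D\le Cn$. The function $-\ln|\phi/b|$ is nonnegative and harmonic in $|v|<2$. Harnack's inequality therefore gives $|\phi/b|\ge|\phi(0)|^3$ for $|v|\le1$.

Remove from $[0,1]$ the points within $\omega^{-Q}/2D$ of a zero. They have measure at most $\omega^{-Q}$. At the remaining points, $|b|\ge(\omega^{-Q}/4D\varrho)^D\ge\omega^{-Cn}$.

(ii) Let $P$ be the Taylor polynomial of $\phi$ at $0$ of total degree $D=\lceil\omega^2\rceil$. Cauchy's estimates on complex lines through $0$ give
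\[
|\phi-P|\le e^{C_0\Lambda}(2/\varrho)^D\le e^{-\omega^2}\qquad\text{when all }|z_i|\le2 .
\]
The same bound then holds for $\partial_1\cdots\partial_m(\phi-P)$ on the cube. A polynomial $q$ of degree at most $D$ obeys the Markov brothers' inequality $\max_{[0,1]}|q'|\le2D^2\max_{[0,1]}|q|$. Use it in each of the $m$ variables. Since $(2D^2)^m\le e^{C\Lambda}$, we find a point $z_*$ of the cube with $|\phi(z_*)|\ge e^{-C\Lambda}$.

For each boundary point $z$ of the cube, apply (i) to $v\mapsto\phi(z_*+v(z-z_*))$, with $n=\omega$, $\kappa/2$ and $Q+2$. In these coordinates, volume is the product of a probability measure in $z$ and a measure in $v$ with density $d\,v^{d-1}$ on $[0,1]$. The exceptional set thus has volume at most $d\,\omega^{-Q-2}\le\omega^{-Q}$. \qed

\section{A moment bound for couplings of arbitrary sign}\label{app:seed}

We prove Lemma~\ref{lem:seed}. The argument adapts the path counting of Ref.~\cite{Cao}, with a target string chosen so that no cancellation can occur. Label the half-line $1,2,\dots$, and consider the coefficient in $\cL^{7k}Z_1$ of the Pauli string
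\[
(X_1X_2Y_3)(X_4X_5Y_6)\cdots(X_{3k-2}X_{3k-1}Y_{3k})Z_{3k+1}.
\]
A nonzero nested commutator is proportional to the product of its terms with $Z_1$. To reach site $3k+1$, it must contain the $6k$ terms $X_1,\ Z_1Z_2,\dots,X_{3k},\ Z_{3k}Z_{3k+1}$ in this order. The product of the other $k$ terms must then be proportional to $Z_3Z_6\cdots Z_{3k}$. No term of $H$ touches two of these $k$ sites, and terms touching different ones have disjoint supports. So the other terms are exactly $Z_3,Z_6,\dots,Z_{3k}$.

In a nonzero ordering, each such $Z_j$ acts after $X_j$. It commutes with all later terms and can be moved to the end. Hence all nonzero orderings give the same operator, and there are at least $k!$ of them. It follows that
\[
\|\cL^{7k}Z_1\|\ge k!\prod_{j\le3k}|g_jJ_j|\prod_{i\le k}|h_{3i}| .
\]
By (A3) and Markov's inequality, the product of the couplings is at least $e^{-Ck}$ with probability at least $1-e^{-k}$. In that case $\int x^{14k}d\mu\ge(ck)^{2k}$.

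The region $|x|<k^{1/8}$ contributes at most $k^{7k/4}$ to this integral. By Eq.~\eqref{eq:mom}, the region $|x|>k^2$ contributes at most $k^{-28k}\|\cL^{14k}Z_1\|^2\le C^k$. For large $k$ the remaining region contributes at least $2$, so it has weight at least $2k^{-28k}$. Half of this weight is at positive frequencies. \qed

\section{Upper bound on the Krylov complexity}\label{app:upper}

We prove Theorem~\ref{thm:main}(a) from Eq.~\eqref{eq:tail} alone. For a small fixed $0<\alpha<1$, the weight $W(x)=(2+|x|)^{-\alpha|x|}$ has $\int W^{-2}d\mu\le C$. So the norm $\|f\|_W=\sup|f|W$ controls the norm of $L^2(\mu)$.

We claim that there is an integer $K$ such that the following holds for large $N$. Let $\deg p\le N$, $\|p\|_W\le2$ and $0\le s\le(\alpha/8)\ln N$. Let $q$ be the Taylor polynomial of $e^{ixs}$ of degree $KN-1$. Then
\begin{equation}\label{eq:step}
\|p\,(q-e^{ixs})\|_W\le e^{-N}.
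\end{equation}
To see this, put $\xi=|x|\ln N/N$, so that $|q-e^{ixs}|\le(e\alpha\xi/8K)^{KN}$. For $\xi\le1$ this is at most $2^{-KN}$, which suffices. In that range we also have $|p|\le2e^{\alpha N}$. Chebyshev's bound on the growth of a polynomial outside an interval then gives $|p|\le2e^{\alpha N}(2\xi)^N$ for $\xi\ge1$. For $\xi\ge1$ we have moreover $W\le e^{-\alpha\xi N/2}$ and, since $eu\le e^u$,
\[
(e\alpha\xi/8K)^{KN}\le2^{-KN}e^{\alpha\xi N/4}.
\]
The product of these three bounds is at most $C^N2^{-KN}$, with $C$ independent of $K$. This proves Eq.~\eqref{eq:step} for large $K$.

Start at time $0$ with $p=1$ and any large integer $N_0$. At step $i=0,1,\dots$, apply Eq.~\eqref{eq:step} with $N_i=(K+1)^iN_0$, and replace $p$ by $pq$. The errors add up to at most $\sum_ie^{-N_i}\le2e^{-N_0}$, so the condition $\|p\|_W\le2$ persists. Step $i$ can advance the time by any amount up to $(\alpha/8)\,i\ln(K+1)$. Hence any $t\ge1$ is reached in $j\le C\sqrt t$ steps, where $j$ does not depend on $N_0$. By Eq.~\eqref{eq:TN},
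\[
T_N(t)\le Ce^{-2N_0}\qquad\text{whenever }N\ge(K+1)^jN_0 .
\]
Summing over $N$ gives $C_K(t)\le C(K+1)^j\le e^{C\sqrt t}$. \qed

\end{document}
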